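\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\E}{{\bf E}}

\title{Approximate Nearest Neighbor Search for Flats in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

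\begin{document}
\maketitle

\begin{abstract}
We study approximate nearest neighbor search in $\R^d$, for large $d$, when the database consists of $n$ flats (affine subspaces) of dimension $k$ and the query is a flat of dimension $k'$. For points, $(1+\eps)$-approximate search with polynomial space and $\poly(d,\log n)$ query time has been possible since 1998. For flats, such a guarantee was known only for a database of lines and a query point. For $k\ge 2$ the best structure with this query time used quasi-polynomial space. For a query line and a database of points, the best query time with polynomial space was about $\sqrt n$.

We obtain polynomial space and $\poly(d,\log n)$ query time for all fixed $k$ and $k'$. For fixed $\eps$ and every $\ell_p$-norm with $1\le p\le 2$, our structure has size
$$O(d\log d)\cdot n^{O((k+1)(k'+1)+1/\eps^2)}$$
and answers a query in $O(d\log^3(nd))$ time. Neither bound depends on the spread of the input.

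The result comes from a black-box reduction to near neighbor search among points. The reduction works in every normed space, loses a factor of $1+\eps$ in the approximation, and also handles segments, simplices and other low-dimensional polyhedra. We give applications to the $\ell_\infty$-norm, to online sparse regression and to closest pairs of flats.
\end{abstract}

\section{Introduction}\label{sec:intro}

Nearest neighbor search and regression are two basic ways of matching an observation against a model. In nearest neighbor search the model is a list of $n$ points in $\R^d$, and we want the one closest to a query. In regression the model is a low-dimensional flat, and we want its point closest to the query. Many tasks combine the two. In recognition, the images of one object under varying illumination lie near a flat, so the database is a list of flats \cite{bhz11,szw14}. A query with $k'$ unknown coordinates is a $k'$-dimensional flat, and so is a query known only up to $k'$ linear degrees of freedom \cite{aikn09,mnss15}.

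For points, dimension reduction leads to a very strong guarantee. Indyk and Motwani \cite{im98} and Kushilevitz, Ostrovsky and Rabani \cite{kor00} showed that, in $\ell_1$ and $\ell_2$, a structure of polynomial size can return a $(1+\eps)$-approximate nearest neighbor in $\poly(d,\log n)$ time. This paper asks whether the same is true for flats.

Formally, we are given $k$-dimensional flats $P_1,\dots,P_n\subseteq\R^d$ and a factor $\alpha\ge1$. We preprocess them so that, given a $k'$-dimensional flat $P_0$, we can find with large constant probability an index $b$ with
$$\dist(P_0,P_b)\le\alpha\cdot\min_{i\in[n]}\dist(P_0,P_i),\qquad\text{where }\dist(P,P')=\min_{u\in P,\,u'\in P'}\|u-u'\|.$$
The dimensions $k$ and $k'$ are constants, while $d$ is part of the input.

To see the difficulty, take the database points $(0,2)$ and $(H,1)$ in the plane, with $H$ huge. For the query line $y=0$, the second point is closer by a factor of $2$. For the query line $y=-3x/H$, the first point is closer by a factor of about $2$. So the direction of the query is needed to a precision that no function of $n$ and $\eps$ bounds. The structures for points round the query in $O(\log n)$ dimensions and look the result up in a table, and this step has no direct analogue for lines. Exact point location in $O(\log n)$ dimensions does work, but takes $n^{\Omega(\log n)}$ space by the known methods.

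Earlier work treats two special cases, almost entirely in $\ell_2$. The first is a database of flats and a query point. Magen \cite{mag07} obtained $\poly(d,\log n)$ query time with $2^{(\log n)^{O(1)}}$ space. Mahabadi \cite{mah15} reduced the space to $(n+d)^{O(1/\eps^2)}$ when the flats are lines, and left higher-dimensional flats open. For constant $d$, Agarwal, Rubin and Sharir \cite{ars17} use about $n^{k+1}$ space and polylogarithmic query time, with an exponent that depends on $d$. Also for constant $d$, Abdelkader and Mount \cite{am21} handle segments with bounds that depend on the spread. The reduction of Basri, Hassner and Zelnik-Manor \cite{bhz11} has an additive error. The Cauchy sketches of Sun, Zhang and Wright \cite{szw14} for $\ell_1$ lower the dimension, but every flat is still examined.

The second case is a database of points and a query flat. For query lines, Andoni, Indyk, Krauthgamer and Nguyen \cite{aikn09} achieve query time $O(d^3n^{1/2+t})$ with polynomial space, for any constant $t>0$. Mulzer, Nguyen, Seiferth and Stein \cite{mnss15} extend this to $k'$-flats, with an exponent of $n$ in the query time that exceeds $k'/(k'+1)$. To our knowledge, no structure with polynomial space and $\poly(d,\log n)$ query time was known for any $k'\ge1$, or for any $k\ge2$.

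\subsection{Our Results}

We give such a structure for all fixed $k$ and $k'$. For every $p\in[1,2]$ and fixed $\eps>0$, it returns a $(1+\eps)$-approximate nearest flat under the $\ell_p$-norm in $O(d\log^3(nd))$ time. Its size and expected preprocessing time are $O(d\log d)\cdot n^{O((k+1)(k'+1)+1/\eps^2)}$. For a database of flats and a query point, this replaces the quasi-polynomial space of \cite{mag07} by a polynomial. For a query flat, it replaces the $n^{\Omega(1)}$ query time of \cite{aikn09,mnss15} by a polylogarithm of $n$.

The exponent of $n$ is the sum of a term for the flats and the term $1/\eps^2$ familiar from points. Lower bounds in restricted models suggest that both are needed. With a constant number of memory probes, points already require $n^{\Omega(1/\eps^2)}$ space \cite{aip06}. Also, any finite approximation factor decides whether a query hyperplane in $\R^{k'+1}$ contains a database point. For partition graphs with polylogarithmic query time, this requires $n^{\Omega(k')}$ space \cite{eri00}.

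{\bf Arbitrary Norms:} Our main theorem is a reduction. Any $\kappa$-approximate near neighbor structure for points gives a $(1+\eps)\kappa$-approximate nearest neighbor structure for flats in the same norm. The space grows by a polynomial factor, and a query makes polylogarithmically many calls to the structure for points. With the structure of Indyk \cite{ind01}, for example, we get an $O(\log\log d)$-approximation under $\ell_\infty$.

{\bf Segments, Simplices and Polyhedra:} The reduction applies whenever the database objects and the query are polyhedra of constant dimension with a constant number of facets. No general position assumption is needed.

{\bf Sparse Regression and Closest Pairs:} We can preprocess $n$ vectors in polynomial time so that a near-best $k$-sparse linear, affine or convex approximation of a query vector is found in $O(d\log^3(nd))$ time. The structures of Har-Peled, Indyk and Mahabadi \cite{him18} for this problem are smaller, but have a factor of about $n^{k-1}$ in the query time. We also find a $(1+\eps)$-approximate closest pair between two families of $n$ flats in truly subquadratic time.

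\begin{remark}
The hidden constants depend on $k$ and $k'$, and the dependence is large because we use real algebraic geometry. As usual for randomized structures, the guarantee is for each query chosen independently of the random bits. We do not improve the bounds of \cite{mnss15} in the regime of small space.
\end{remark}

\subsection{Technical Overview}

{\bf A Related Technique:}
Our approach resembles, and borrows terminology from, the work of Song, Woodruff and Zhong \cite{swz17} on entrywise $\ell_1$ low rank approximation. They must reason about an optimal subspace which they do not know. They show that a few rows of the input and a small rounded sketch can stand in for it, and they enumerate all such substitutes. Two devices make the rounding harmless. They subtract a coarse solution, so that only a small residual is left, and they work in an Auerbach basis, so that coefficients are bounded. Their analysis is one-sided. It needs \emph{no contraction} on a whole subspace, but \emph{no dilation} only on a fixed residual, and the triangle inequality does the rest.

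In our problem the unknown subspace is the future query, and the enumeration takes place during preprocessing. Two new issues arise. A single substitute must be accurate for all $n$ regression problems, whose costs may lie at arbitrarily different scales. Also, we cannot try all substitutes at query time, so the right one must be found in polylogarithmic time.
\\\\
{\bf Frames:}
Let the $r=k'+1$ columns of $V$ span the query, and let $F_i$ be the linear span of $P_i$. Put $\nu_i(y)=\dist(Vy,F_i)$ for $y\in\R^r$. We look for a basis $y_1,\dots,y_r$ of $\R^r$ with two properties.
\begin{enumerate}
\item No dilation. For each $a$ we have $Vy_a=u_a+z_a$, where $\|z_a\|\le1$ and $u_a$ lies in the span of one database object, called an \emph{anchor}.
\item No contraction. For all $i$ and $c$ we have $\nu_i(\sum_ac_ay_a)\ge\|c\|_\infty/R$.
\end{enumerate}
If the set $\{y:\min_i\nu_i(y)\le1\}$ is bounded, a basis of maximum volume in it has both properties with $R=1$, by Cramer's rule. It is unbounded when the span of the query meets some $F_i$ nontrivially. We then use some basis vectors with $z_a=0$, and their coefficients need no bound.

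A point of the query at distance $\rho$ from any database object now has coefficients at most $R\rho$. Moving each $z_a$ by $\eps/(rR)$ therefore changes \emph{every} distance by a factor of only $1\pm\eps$. So the query is described by $r$ anchors, a constant number of real coordinates for the $u_a$, and $r$ vectors in the unit ball which matter only to constant precision.
\\\\
{\bf Enumerating the Frames:}
Fix the anchors. We want to know whether some $x\in F_i$ and some bounded $c$ make $\|(\sum_ac_au_a-x)+\sum_ac_az_a\|$ at most $1$. We can round $c$ in the second sum, which then becomes one of a constant number of query \emph{points}. We cannot round $c$ in the first sum, since the $u_a$ may be huge. However, the first term must have bounded norm, and it lies in a subspace of constant dimension that is known in advance. We cover the relevant ball in that subspace by a fixed grid. The set of grid cells that the first term can reach depends only on a constant number of real parameters. Hence only polynomially many sets of cells can occur, and we build a near neighbor structure for each. We call the resulting test a \emph{probe}.
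\\\\
{\bf Finding a Frame:}
A probe can also look for an object on which the current basis contracts. Adding this object to a working set doubles the maximum volume. This alone would take a number of rounds that depends on the spread. To avoid that, we go through random prefixes of the database whose sizes double. In expectation, only $r$ objects of each prefix would increase the volume of the previous prefix. All other objects together can increase it by only a bounded factor. So $O(\log n)$ rounds suffice, and a second pass over the prefixes finds the neighbor.

Random prefixes and their backwards analysis go back to Clarkson \cite{cla88,cla95}; see also \cite{gw01}. Mahabadi \cite{mah15} also uses random sampling to remove the spread, in a reduction from lines to points. The bases are computed with the barycentric spanner algorithm of Awerbuch and Kleinberg \cite{ak08}.
\\\\
{\bf $\ell_p$-Norms:}
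For $1\le p\le2$ we sketch the query points with Cauchy or $p$-stable matrices, and store an answer for every possible sketch. This step is standard, and we include its short proof.

\subsection{Main Statements, the Query Algorithm, and a Roadmap}

\begin{algorithm}[h]\caption{Outline of a Query}
\begin{algorithmic}[1]
\State Start with a working set containing one random database object.
\State For each random prefix, probe for objects on which the current frame contracts. Add them to the working set and recompute the frame, until none is left.
\State For each random prefix, use the final frame to probe for closer objects, until none is left.
\State \Return the closest object found.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Informal Version of Theorem~\ref{thm:main}]
In any normed space, $(1+\eps)\kappa$-approximate nearest neighbor search among flats of constant dimension, with query flats of constant dimension, reduces to $\kappa$-approximate near neighbor search among points. For fixed $\eps$, the overhead is $\poly(n,\kappa)$ in space and $\poly(\kappa,\log(nd))$ in query time.
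\end{theorem}

\begin{theorem}[Informal Version of Theorem~\ref{thm:lp}]
Fix $k,k',\eps$ and $p\in[1,2]$. One can store $n$ flats of dimension $k$ in $O(d\log d)\cdot n^{O((k+1)(k'+1)+1/\eps^2)}$ space so that, for a query flat of dimension $k'$, a $(1+\eps)$-approximate nearest flat under $\ell_p$ is found with probability $9/10$ in $O(d\log^3(nd))$ time.
\end{theorem}

\paragraph{Road map}
Section~\ref{sec:notation} fixes notation and the model of computation. Section~\ref{sec:prelim} collects the tools we use. Section~\ref{sec:frames} defines frames and proves their properties. Section~\ref{sec:alg} builds the data structure and proves the reduction. Section~\ref{sec:lp} treats $\ell_p$-norms and the applications.

\appendix

\section{Notation}\label{sec:notation}

We write $[n]=\{1,\dots,n\}$ and assume $n,d\ge2$. The integers $k,k',h\ge0$ are fixed, and we put $s=k+1$ and $r=k'+1$. Constants in $O(\cdot)$ may depend on $k,k',h$. The exception is an exponent that displays its dependence on these parameters, where the constant is absolute.

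We use the real RAM that is customary for semi-algebraic range searching. Arithmetic, comparisons and algebraic operations of constant degree take unit time. The symbol $\|\cdot\|$ denotes a norm on $\R^d$ that can be evaluated in time $\sT\ge d$. We assume that $\|v\|_2/d\le\|v\|\le d\|v\|_2$ for all $v$. Every $\ell_p$-norm satisfies this, and by John's theorem so does every norm after a linear change of coordinates.

\begin{definition}[Polyhedra]
A \emph{$(k,h)$-polyhedron} is a nonempty set $\{w+Ux:x\in\R^k,\ Gx\le g\}$, where $w\in\R^d$, $U\in\R^{d\times k}$, and $G$ has $h$ rows. The matrix $U$ need not have full rank.
\end{definition}

Flats have $h=0$, and $k$-dimensional simplices have $h=k+1$. The database consists of $(k,h)$-polyhedra $P_1,\dots,P_n$, and the query $P_0$ is a $(k',h)$-polyhedron. We add to $x$ a coordinate that is constrained to equal $1$, and write
$$P_i=A_i\Pi_i\quad(A_i\in\R^{d\times s}),\qquad P_0=V\Pi_0\quad(V\in\R^{d\times r}).$$
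Here $\Pi_i\subseteq\R^s$ and $\Pi_0\subseteq\R^r$ are each given by $h+2$ linear inequalities. Let $F_i$ be the column span of $A_i$, and let
$$\nu_i(y)=\min_{x\in\R^s}\|Vy-A_ix\|\qquad(y\in\R^r).$$
Linear images of polyhedra are closed, so all such minima over nonempty polyhedra are attained.

\begin{definition}[Near neighbor structure for points]
Let $\kappa\ge1$. A \emph{$\kappa$-near neighbor structure} is a randomized data structure that stores at most $N$ points of $\R^d$ and has the following property for each fixed $q\in\R^d$. If a stored point is within distance $1$ of $q$, then with probability at least $2/3$ the structure returns a stored point within distance $\kappa$ of $q$. We write $\sS(N)$ for a bound on its size and construction time, and $\sQ(N)$ for a bound on its query time.
\end{definition}

\section{Preliminaries}\label{sec:prelim}

\subsection{Locating a point among semi-algebraic sets}

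A semi-algebraic set has \emph{constant complexity} if it is defined by a Boolean combination of a constant number of polynomial inequalities of constant degree. In this subsection the dimension $v$ is constant.

\begin{theorem}[\cite{bpr96,bpr06}]\label{thm:bpr}
A coordinate projection of a semi-algebraic set of constant complexity has constant complexity, and a description of it can be computed in constant time. Moreover, $N$ polynomials of constant degree on $\R^v$ realize $O(N^v)$ sign vectors, which can be listed in $O(N^{v+1})$ time.
\end{theorem}

\begin{theorem}[Point enclosure \cite{aaez21}]\label{thm:aaez}
Suppose we are given $N$ semi-algebraic sets of constant complexity in $\R^v$, each with a weight from a semigroup. In $O(N^{v+1})$ space and expected time, one can build a structure that returns the total weight of the sets containing a query point in $O(\log N)$ time.
\end{theorem}

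\begin{lemma}\label{lem:locate}
Let $\Sigma$ be a family of at most $N$ semi-algebraic sets of constant complexity in $\R^v$. For $\theta\in\R^v$, let $\Sigma(\theta)$ be the subfamily of sets containing $\theta$. There are $O(N^v)$ distinct subfamilies $\Sigma(\theta)$. In $O(N^{O(v)})$ expected time we can list them, and build a structure that finds the position of $\Sigma(\theta)$ in the list in $O(\log N)$ time.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:bpr} gives the count and the list. Let $f$ be the length of the list. Give each set an independent uniform weight from $[f^2]$. Two distinct subfamilies have equal total weight with probability at most $1/f^2$. So all totals are distinct with probability at least $1/2$, and we resample until they are. Given $\theta$, we compute its total with Theorem~\ref{thm:aaez} and find it in the sorted list of totals.
\end{proof}

\subsection{Well-conditioned bases}

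\begin{lemma}\label{lem:basis}
Given $O(1)$ vectors spanning a subspace $H\subseteq\R^d$ of dimension $t$, we can compute deterministically, in $O(\sT\log d)$ time, a basis $b_1,\dots,b_t$ of $H$ such that
$$\tfrac14\|c\|_\infty\le\Big\|\sum_{a=1}^tc_ab_a\Big\|\le\|c\|_1\qquad\text{for all }c\in\R^t.$$
\end{lemma}

\begin{proof}
We may assume $t\ge1$. Start with an orthogonal basis, scaled so that $\|b_a\|=1$ for all $a$. Its Euclidean volume is at least $d^{-t}$, and any $t$ unit vectors span volume at most $d^t$. Consider the $O(1)$ vectors $c\in\frac1{4t}\mathbb Z^t$ with $\|c\|_\infty=1$. Suppose one of them gives a vector $w=\sum_ac_ab_a$ with $\|w\|<1/2$. Choose $a$ with $|c_a|=1$, and replace $b_a$ by $w/\|w\|$. This more than doubles the volume, so it happens at most $2t\log_2d$ times.

At the end, take any $c$ with $\|c\|_\infty=1$. Rounding it to the grid moves $\sum_ac_ab_a$ by at most $1/8$, so this vector has norm at least $3/8$. This proves the lower bound. The upper bound is the triangle inequality.
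\end{proof}

\begin{theorem}[Barycentric spanners \cite{ak08}]\label{thm:ak}
Let $\Y$ be a finite set that spans a vector space of constant dimension. In $O(|\Y|)$ time we can deterministically choose a basis from $\Y$ in which every vector of $\Y$ has all coefficients in $[-2,2]$.
\end{theorem}

\subsection{The distance to a single polyhedron}

\begin{lemma}\label{lem:single}
Let $0<\eps\le1/2$. Given $P_0$ and $i$, we can compute deterministically, in $\eps^{-O(1)}\sT\log d$ time, a number $\delta_i$ with $\dist(P_0,P_i)\le\delta_i\le(1+\eps)\dist(P_0,P_i)$. We also obtain a point of $P_0$ and a point of $P_i$ at distance at most $\delta_i$.
\end{lemma}

\begin{proof}
Let $H$ be the span of the columns of $V$ and $A_i$, and let $t=\dim H$, which we may assume is positive. Apply Lemma~\ref{lem:basis} to $H$, and put $\mu=1/\lceil8t/\eps\rceil$. Let $\mathcal N$ consist of the vectors $\sum_ac_ab_a$ with $c\in\mu\mathbb Z^t$ and $\|c\|_\infty=1$, each scaled to norm $1$. A vector $\sum_ac_ab_a$ with $\|c\|_\infty=1$ has norm at least $1/4$, and rounding $c$ moves it by at most $t\mu/2$. Hence every unit vector of $H$ is within $4t\mu\le\eps/2$ of $\mathcal N$.

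It follows that every linear functional of norm $1$ on $H$ is at least $1-\eps/2$ somewhere on $\mathcal N$. So the convex hull of $\mathcal N$ contains the ball of radius $1-\eps/2$ in $H$, and its gauge lies between $\|\cdot\|$ and $(1+\eps)\|\cdot\|$. We can therefore take
$$\delta_i=\min\Big\{\sum_{w\in\mathcal N}\lambda_w:\ Vy-A_ix=\sum_{w\in\mathcal N}\lambda_ww,\ \ \lambda\ge0,\ \ y\in\Pi_0,\ \ x\in\Pi_i\Big\}.$$
In the coordinates of $H$ and in standard form, this linear program has $O(1)$ rows and $\eps^{-O(1)}$ columns. We solve it by trying all basic solutions.
\end{proof}

\section{Contraction and Dilation Bounds for Frames}\label{sec:frames}

Throughout this section the query is fixed. Section~\ref{sec:frames_def} defines local bases and frames. Section~\ref{sec:frames_prop} shows how the volume of a working set changes when an object is added.

\subsection{Definitions}\label{sec:frames_def}

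Put $\gamma=4r(r+s)$. The first lemma summarizes the seminorm $\nu_i$ by $r$ vectors.

\begin{lemma}[Local bases]\label{lem:local}
For each $i\in[n]$ we can compute deterministically, in $O(\sT\log d)$ time, a basis $y_{i1},\dots,y_{ir}$ of $\R^r$ and vectors $x_{i1},\dots,x_{ir}\in\R^s$ with the following properties. Put $z_{ia}=Vy_{ia}-A_ix_{ia}$. Call $y_{ia}$ \emph{exact} if $z_{ia}=0$, and \emph{inexact} otherwise.

{\rm (I)} $\|z_{ia}\|\le1$ for all $a$.

{\rm (II)} If $y=\sum_a\beta_ay_{ia}$, then the sum of $|\beta_a|$ over the inexact $y_{ia}$ is at most $\gamma\,\nu_i(y)$.
\end{lemma}

\begin{proof}
Let $H$ be the span of the columns of $V$ and $A_i$, and let $t=\dim H\le r+s$. Using the basis of Lemma~\ref{lem:basis}, define a Euclidean norm on $H$ by $\|\sum_ac_ab_a\|_H=\sqrt t\,\|c\|_2$. Then $\|w\|\le\|w\|_H\le4t\|w\|$ for all $w\in H$. Let $\Theta$ be the orthogonal projection, for this Euclidean structure, onto the orthogonal complement of $F_i$ in $H$.

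By the Gram--Schmidt process, choose a basis $y_{i1},\dots,y_{ir}$ such that the nonzero vectors among the $\Theta Vy_{ia}$ are orthonormal. Choose $x_{ia}$ so that $Vy_{ia}-A_ix_{ia}=\Theta Vy_{ia}$. Then $\|z_{ia}\|\le\|z_{ia}\|_H\le1$, which is (I). For $y=\sum_a\beta_ay_{ia}$ and any $x$,
$$\sum_{a\text{ inexact}}|\beta_a|\le\sqrt r\,\|\Theta Vy\|_H\le\sqrt r\,\|Vy-A_ix\|_H\le4t\sqrt r\,\|Vy-A_ix\|.$$
Minimizing over $x$ gives (II).
\end{proof}

We call the $y_{ia}$ the \emph{vectors of $i$}. Exact vectors have $\nu_i=0$, and inexact vectors have $\nu_i\le1$.

\begin{definition}[Gauge and volume]
Let $W\subseteq[n]$ be nonempty. Let $E(W)$ be the span of the exact vectors of the indices in $W$, and let $\Y(W)$ be the set of their inexact vectors. The set $\Y(W)$ spans the quotient $\R^r/E(W)$. Define
$$\|y\|_W=\min\Big\{\sum_{w\in\Y(W)}|\beta_w|:\ y-\sum_{w\in\Y(W)}\beta_ww\in E(W)\Big\}.$$
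Identify the quotient with $E(W)^\perp$. Let $\Vol(W)>0$ be the largest volume spanned by a basis of the quotient chosen from $\Y(W)$, and let $\Vol(W)=1$ if the quotient is trivial. Put $\Phi(W)=(E(W),\Vol(W))$.
\end{definition}

The function $\|\cdot\|_W$ is a seminorm with kernel $E(W)$. It can only decrease when $W$ grows.

\begin{definition}[Frame]
A \emph{frame} $\B$ of $W$ is a basis $y_1,\dots,y_r$ of $\R^r$, chosen from the vectors of the indices in $W$, with two properties. Its exact members form a basis of $E(W)$. Its inexact members form a basis of $\R^r/E(W)$ in which every vector of $\Y(W)$ has coefficients in $[-2,2]$.

Each $y_a$ comes with its index $i_a\in W$, called its \emph{anchor}, and with the vectors $x_a$ and $z_a=Vy_a-A_{i_a}x_a$ of Lemma~\ref{lem:local}. Let $Y$, $U$ and $Z$ be the matrices with columns $y_a$, $A_{i_a}x_a$ and $z_a$, respectively. For $c\in\R^r$, let $|c|_\B$ be the maximum of $|c_a|$ over the inexact positions $a$, or $0$ if there are none.
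\end{definition}

Given the local bases, Theorem~\ref{thm:ak} computes a frame of $W$ in $O(|W|)$ time. Directly from the definitions,
\begin{equation}\label{eq:frame}
VY=U+Z,\qquad\|Zc\|\le r|c|_\B,\qquad\tfrac12|c|_\B\le\|Yc\|_W\le r|c|_\B .
\end{equation}
The middle inequality is our bound on dilation. The bound on contraction is the following property, which the query algorithm will have to establish. Put $R=16r\gamma\kappa$.

\begin{definition}[No contraction]
A frame $\B$ \emph{covers} a set $J\subseteq[n]$ if $|c|_\B\le R\,\nu_i(Yc)$ for all $i\in J$ and $c\in\R^r$.
\end{definition}

\subsection{Properties}\label{sec:frames_prop}

\begin{lemma}\label{lem:volume}
Let $W\subseteq[n]$ be nonempty, and let $i\in[n]$.

{\rm (I)} Suppose some $y$ has $\nu_i(y)\le2\kappa$ and $\|y\|_W\ge R/4$. Then $E(W\cup\{i\})\ne E(W)$ or $\Vol(W\cup\{i\})\ge2\Vol(W)$. In particular, $i\notin W$.

{\rm (II)} Suppose $\Phi(W\cup\{i\})=\Phi(W)$. Then the exact vectors of $i$ lie in $E(W)$, and each inexact vector $w$ of $i$ has $\|w\|_W\le r$.

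{\rm (III)} Let $W\subseteq W'$ and $\Lambda\ge1$. Suppose $E(W')=E(W)$ and $\|w\|_W\le\Lambda$ for all $w\in\Y(W')$. Then $\Vol(W')\le\Lambda^r\Vol(W)$.

{\rm (IV)} If a frame of $W$ covers a nonempty set $J$, then $\|y\|_W\le rR\,\|y\|_J$ for all $y$.
\end{lemma}

\begin{proof}
Fix a basis of $\R^r/E(W)$ from $\Y(W)$ that attains $\Vol(W)$. Suppose a vector $w$ has coefficients $\beta_a$ in this basis. Then $\|w\|_W\le r\max_a|\beta_a|$, and replacing the $a$-th basis vector by $w$ multiplies the volume by $|\beta_a|$.

Part (I). Assume $E(W\cup\{i\})=E(W)$, so that the exact vectors of $i$ have gauge zero. Expand $y$ in the vectors of $i$. By Lemma~\ref{lem:local}(II), the inexact coefficients have total absolute value at most $2\kappa\gamma$. So some inexact vector $w$ of $i$ has $\|w\|_W\ge R/(8\kappa\gamma)=2r$. One of its coefficients $\beta_a$ has absolute value at least $2$, and the corresponding replacement at least doubles the volume.

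Part (II). The claim on exact vectors follows from $E(W\cup\{i\})=E(W)$. No replacement by an inexact vector $w$ of $i$ increases the volume. Hence all coefficients of $w$ lie in $[-1,1]$, and $\|w\|_W\le r$.

Part (III). Modulo $E(W)$, each vector of $\Y(W')$ is a combination of vectors of $\Y(W)$ with total absolute weight at most $\Lambda$. The determinant is multilinear in at most $r$ vectors, which gives the bound.

Part (IV). By \eqref{eq:frame} and the covering property, $\|y\|_W\le rR\,\nu_i(y)$ for all $y$ and all $i\in J$. So $\|\cdot\|_W$ vanishes on $E(J)$ and is at most $rR$ on $\Y(J)$. The claim follows from the triangle inequality.
\end{proof}

Let $\pi$ be a uniformly random permutation of $[n]$, independent of the query. Put $L=\lceil\log_2n\rceil$. For $0\le j\le L$, let $J_j$ consist of the first $\min(2^j,n)$ indices in the order $\pi$. The next lemma is an instance of Clarkson's sampling argument \cite{cla95,gw01}.

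\begin{lemma}\label{lem:sample}
Let $1\le j\le L$. Call $i\in J_j\setminus J_{j-1}$ \emph{special} if $\Phi(J_{j-1}\cup\{i\})\ne\Phi(J_{j-1})$, and let $g_j$ be the number of special indices. Let $g_j'$ be the number of $i\in J_j\setminus J_{j-1}$ with $\delta_i<\min_{i'\in J_{j-1}}\delta_{i'}$. Then $\E g_j\le r$ and $\E g_j'\le1$.
\end{lemma}

\begin{proof}
Let $J\subseteq[n]$ have at least two elements. Choose exact vectors of $J$ that form a basis of $E(J)$, and inexact vectors that attain $\Vol(J)$. These $r$ vectors belong to at most $r$ indices. Deleting any other index leaves $\Phi$ unchanged. So at most $r$ indices $i\in J$ have $\Phi(J\setminus\{i\})\ne\Phi(J)$.

Let $m=|J_{j-1}|$, and fix a position $m'>m$. Conditioned on the set $J=J_{j-1}\cup\{\pi(m')\}$, the index $\pi(m')$ is uniform in $J$. It is therefore special with probability at most $r/(m+1)$. Likewise, it is the strict minimizer of $\delta$ on $J$ with probability at most $1/(m+1)$. Both bounds follow by summing over the at most $m$ positions of $J_j\setminus J_{j-1}$.
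\end{proof}

\section{Nearest Polyhedra in an Arbitrary Norm}\label{sec:alg}

Section~\ref{sec:probe} builds the data structure, which answers a simple kind of request. Section~\ref{sec:query} gives the query algorithm and analyzes its two stages. Section~\ref{sec:main} proves the reduction. In the first two subsections we assume $0<\eps\le1/10$. We put $N=n\lceil\kappa/\eps\rceil^{C_0}$, where $C_0$ is a sufficiently large constant depending on $k,k',h$. The permutation $\pi$ is drawn at the start of preprocessing.

\subsection{Probes}\label{sec:probe}

\begin{definition}[Probe]
A \emph{probe} $(\B,j,\Gamma,\sigma)$ consists of a frame $\B$, a level $j\in\{0,\dots,L\}$, a set $\Gamma\subseteq\R^r$ given by $h+2$ linear inequalities, and either a number $\sigma>0$ or the symbol $\sigma=*$. Put $X_i=\sigma\Pi_i$ if $\sigma$ is a number, and $X_i=\R^s$ if $\sigma=*$. Define
$$D_i=\min\big\{\|VYc-A_ix\|:\ c\in\Gamma,\ |c|_\B\le R,\ x\in X_i\big\},$$
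with $D_i=\infty$ if there is no feasible pair. A \emph{valid answer} is either nothing, or an index $i\in J_j$ with $D_i\le\kappa+\eps$. The probe \emph{fails} if the answer is nothing although some $i\in J_j$ has $D_i\le1-\eps$.
\end{definition}

\begin{lemma}\label{lem:probe}
Let $M=O(N)$, and put $v=rs+(h+2)(r+1)+1$. In $O\big(N^{O(v)}(\sS(N)+\sT\log d)\big)$ space and expected time, we can build a structure that answers $M$ probes. Each probe may depend on the query, on $\pi$ and on earlier answers. All answers are valid, and with probability at least $19/20$ no probe fails. Each probe takes $(\kappa/\eps)^{O(1)}\log n\cdot(\sQ(N)+\sT)$ time.
\end{lemma}

\begin{proof}
{\bf Cubes and keys.} Divide $[-R,R]$ into $\lceil2Rr/\eps\rceil$ closed intervals of equal length. A \emph{cube} $C\subseteq\R^r$ restricts each inexact coordinate to one of these intervals and leaves the exact coordinates free. There are $(\kappa/\eps)^{O(1)}$ cubes, and their union is $\{c:|c|_\B\le R\}$. Let $c^C$ have the midpoints of the intervals in the inexact coordinates, and zeros elsewhere. By \eqref{eq:frame},
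\begin{equation}\label{eq:cube}
\|Zc-Zc^C\|\le\eps/2\qquad\text{for all }c\in C.
\end{equation}
A \emph{key} lists the anchors $I=(i_1,\dots,i_r)$, the set of exact positions, the level $j$, a cube $C$, and whether $\sigma=*$. There are $N^{O(r)}$ keys. The \emph{parameter} $\theta\in\R^v$ lists the vectors $x_1,\dots,x_r$, the coefficients of the inequalities of $\Gamma$, and $\sigma$. If $\sigma=*$, the last entry is ignored. The matrix $U$ is determined by $I$ and $\theta$.

{\bf Cells.} For each $I$ and $i$, let $H_{I,i}=F_{i_1}+\dots+F_{i_r}+F_i$. This subspace has dimension $t\le s(r+1)$ and does not depend on the query. Compute a basis of it by Lemma~\ref{lem:basis}. In the coordinates of this basis, the ball of radius $rR+1$ lies in $[-4(rR+1),4(rR+1)]^t$. Cover this box by $(\kappa/\eps)^{O(1)}$ closed boxes of side at most $\eps/t$, which we call \emph{cells}. If $t=0$, the only cell is $\{0\}$. The center $p_K\in\R^d$ of a cell $K$ satisfies
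\begin{equation}\label{eq:cell}
\|w-p_K\|\le\eps/2\qquad\text{for all }w\in K.
\end{equation}
For a large enough $C_0$, each $I$ has at most $N$ pairs $(i,K)$.

{\bf Preprocessing.} Fix a key. Call a pair $(i,K)$ with $i\in J_j$ \emph{active at $\theta$} if
\begin{equation}\label{eq:active}
\text{there are }c\in\Gamma\cap C\text{ and }x\in X_i\text{ with }\quad Uc-A_ix=\sum_{a=1}^rc_aA_{i_a}x_a-A_ix\in K.
\end{equation}
Write the last condition in the coordinates of $H_{I,i}$. Write $x\in\sigma\Pi_i$ by multiplying the right-hand sides of the inequalities of $\Pi_i$ by $\sigma$. Then \eqref{eq:active} asks for a solution $(c,x)$ of $O(1)$ inequalities of degree at most $2$ in $(\theta,c,x)$, whose coefficients are known during preprocessing. By Theorem~\ref{thm:bpr}, the parameters at which $(i,K)$ is active form a semi-algebraic set of constant complexity.

Apply Lemma~\ref{lem:locate} to these sets. It lists the $O(N^v)$ possible families of active pairs. For each nonempty family, take the centers $p_K$ of its pairs, labeled by their pairs. Build $M$ groups of $\lceil\log_3(20M)\rceil$ near neighbor structures on these points, all independent. Summing over the keys gives the stated space and time.

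{\bf Answering a probe.} For the $m$-th probe we do the following for every cube $C$. We find the family of pairs active at $\theta$, and we query each structure in its $m$-th group with the point $q_C=-Zc^C$. If some returned center $p_K$, with label $(i,K)$, satisfies $\|p_K-q_C\|\le\kappa$, then we answer $i$. If this never happens, we answer nothing. Since $\log N=O(\log n+\log(\kappa/\eps))$, the time is as stated.

{\bf Validity.} Suppose we answer $i$, and let $c,x$ be as in \eqref{eq:active}. By \eqref{eq:frame}, \eqref{eq:cube} and \eqref{eq:cell},
$$D_i\le\|(Uc-A_ix)+Zc\|\le\|p_K+Zc^C\|+\eps\le\kappa+\eps.$$

{\bf Failure probability.} Suppose $D_i\le1-\eps$ for some $i\in J_j$. Let $c,x$ attain $D_i$, and let $C$ be a cube containing $c$. The vector $w=Uc-A_ix$ lies in $H_{I,i}$, and $\|w\|\le D_i+\|Zc\|\le1+rR$. So $w$ lies in a cell $K$, and $(i,K)$ is active. Moreover,
$$\|p_K-q_C\|\le\|w+Zc\|+\eps\le1.$$
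The $m$-th probe is independent of the structures in the $m$-th groups, because earlier probes did not use them. Conditioned on the past, it therefore fails with probability at most $1/(20M)$. A union bound over the $M$ probes completes the proof.
\end{proof}

\subsection{The query algorithm}\label{sec:query}

Algorithm~\ref{alg:query} computes the local basis of an index $i$, and the estimate $\delta_i$ of Lemma~\ref{lem:single}, only when it meets that index.

\begin{algorithm}[h]\caption{Approximate Nearest Polyhedron}\label{alg:query}
\begin{algorithmic}[1]
\Procedure{NearestPolyhedron}{$V,\Pi_0$} \Comment{Theorem~\ref{thm:main}}
\State $W\leftarrow\{\pi(1)\}$.
\For{$j=0,\dots,L$} \Comment{Stage 1, Lemma~\ref{lem:stage1}}
\Repeat
\State Compute a frame $\B$ of $W$.
\State For each inexact position $a$, make the probe $(\B,j,\{c:c_a=R/2\},*)$.
\State If some probe returned an index, insert one such index into $W$.
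\Until{no probe returned an index}
\EndFor
\State $b\leftarrow\pi(1)$.
\For{$j=0,\dots,L$} \Comment{Stage 2, Lemma~\ref{lem:stage2}}
\Repeat
\State If $\delta_b=0$, \Return $b$. Otherwise set $\sigma\leftarrow(1+\eps)^3\kappa/\delta_b$.
\State Make the probe $(\B,j,\{c:Yc\in\sigma\Pi_0\},\sigma)$. If it returned $i$, set $b\leftarrow i$.
\Until{the probe returned nothing}
\EndFor
\State \Return $b$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:stage1}
Suppose no probe fails. Then the last frame of level $j$ in Stage 1 covers $J_j$. Level $0$ has one round, and level $j\ge1$ has at most $(g_j+1)(r\log_2(r^2R)+1)$ rounds.
\end{lemma}

\begin{proof}
Consider the last round of level $j$. Let $i\in J_j$, and let $c$ satisfy $|c|_\B>0$. The inequality $|c|_\B\le R\,\nu_i(Yc)$ is invariant under scaling $c$ by a nonzero real. So we may assume $c_a=|c|_\B=R/2$ for an inexact position $a$. The probe for $a$ returned nothing and did not fail. Hence $\nu_i(Yc)\ge D_i>1-\eps\ge1/2$, as required. Thus the frame covers $J_j$.

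Next, suppose a probe returns $i$. By validity, some $c$ has $|c|_\B\ge R/2$ and $\nu_i(Yc)\le\kappa+\eps\le2\kappa$. By \eqref{eq:frame} we have $\|Yc\|_W\ge R/4$. Lemma~\ref{lem:volume}(I) now shows that $i\notin W$, and that inserting $i$ enlarges $E(W)$ or at least doubles $\Vol(W)$. In particular, nothing is inserted at level $0$, where $W=J_0$.

Let $j\ge1$. At the start of level $j$, a frame of $W$ covers $J_{j-1}$. By Lemma~\ref{lem:volume}(IV),
$$\|y\|_W\le rR\,\|y\|_{J_{j-1}}\qquad\text{for all }y,$$
and this stays true as $W$ grows. Let $i\in J_j$ be an index that is not special; this includes every $i\in J_{j-1}$. Apply Lemma~\ref{lem:volume}(II) to $J_{j-1}$ and $i$. It shows that, throughout level $j$, the exact vectors of $i$ lie in $E(W)$ and its inexact vectors $w$ have $\|w\|_W\le r^2R$.

Now consider a run of consecutive insertions of indices that are not special. Suppose it takes the working set from $W$ to $W'$. The space $E$ does not change during the run, so each insertion at least doubles the volume. On the other hand, Lemma~\ref{lem:volume}(III) gives $\Vol(W')\le(r^2R)^r\Vol(W)$. So the run has length at most $r\log_2(r^2R)$.

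Each special index is inserted at most once, so there are at most $g_j+1$ maximal runs. Adding the $g_j$ special insertions and the last round gives the bound.
\end{proof}

\begin{lemma}\label{lem:stage2}
Suppose no probe fails, and put $\alpha=(1+\eps)^3\kappa/(1-\eps)$. Then Algorithm~\ref{alg:query} returns an index $b$ with $\dist(P_0,P_b)\le\alpha\min_i\dist(P_0,P_i)$. In Stage 2, level $0$ makes at most one probe, and level $j\ge1$ makes at most $g_j'+\log_{1+\eps}\alpha+1$ probes.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stage1}, the frame $\B$ used in Stage 2 covers $J_L=[n]$. Consider one probe. Without the constraint $|c|_\B\le R$, the minimum defining $D_i$ would be $\sigma\dist(P_0,P_i)$. So $D_i\ge\sigma\dist(P_0,P_i)$. If the probe returns $i$, then validity gives
\begin{equation}\label{eq:progress}
\delta_i\le(1+\eps)\frac{\kappa+\eps}{\sigma}\le\frac{(1+\eps)^2\kappa}{\sigma}=\frac{\delta_b}{1+\eps}.
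\end{equation}
Suppose instead that it returns nothing. Assume that some $i\in J_j$ has $\sigma\dist(P_0,P_i)\le1-\eps$. Let $c,x$ attain this value, with $Yc\in\sigma\Pi_0$ and $x\in\sigma\Pi_i$. Since $\B$ covers $i$, we have $|c|_\B\le R\,\nu_i(Yc)\le R$. So this pair is feasible and $D_i\le1-\eps$, which means that the probe failed. Hence, at the end of level $j$,
\begin{equation}\label{eq:endlevel}
\delta_b<\alpha\dist(P_0,P_i)\le\alpha\,\delta_i\qquad\text{for all }i\in J_j.
\end{equation}
If the algorithm stops because $\delta_b=0$, its answer is exact. Otherwise \eqref{eq:endlevel} with $j=L$ proves the guarantee, since $\dist(P_0,P_b)\le\delta_b$.

It remains to count the probes. By \eqref{eq:progress}, no index is returned at level $0$, and no index is returned twice. Let $j\ge1$, and put $\mu=\min_{i\in J_{j-1}}\delta_i$. At most $g_j'$ of the indices returned at level $j$ have $\delta_i<\mu$. By \eqref{eq:endlevel}, the level starts with $\delta_b<\alpha\mu$. So by \eqref{eq:progress}, at most $\log_{1+\eps}\alpha$ returned indices have $\delta_i\ge\mu$. One more probe ends the level.
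\end{proof}

\subsection{The reduction}\label{sec:main}

\begin{theorem}\label{thm:main}
Fix $k,k',h$. Let $(\R^d,\|\cdot\|)$ have a $\kappa$-near neighbor structure with costs $\sS$ and $\sQ$, and let $0<\eps\le1/2$. For some $N=n(\kappa/\eps)^{O(1)}$, any $n$ given $(k,h)$-polyhedra can be preprocessed in space and expected time
$$O\Big(N^{O((k'+1)(k+h+1))}\cdot\big(\sS(N)+\sT\log d\big)\Big)$$
so that the following holds. For each fixed $(k',h)$-polyhedron $P_0$, with probability at least $9/10$ the query algorithm returns an index $b$ with
$$\dist(P_0,P_b)\le(1+\eps)\,\kappa\cdot\min_{i\in[n]}\dist(P_0,P_i).$$
The query time is $(\kappa/\eps)^{O(1)}\log^2n\cdot\big(\sQ(N)+\sT\log d\big)$.
\end{theorem}

\begin{proof}
We run the construction with $\eps'=\eps/5\le1/10$ in place of $\eps$. On this range $(1+\eps')^3/(1-\eps')\le1+5\eps'=1+\eps$.

Each round of Stage 1 makes at most $r$ probes. By Lemmas~\ref{lem:stage1} and~\ref{lem:stage2}, as long as no probe has failed, the number of probes made is at most
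$$M^*=O\Big(\eps^{-1}\log(2\kappa)\cdot\Big(\log n+\sum_{j=1}^L(g_j+g_j')\Big)\Big).$$
This quantity depends only on the database, the query and $\pi$. By Lemma~\ref{lem:sample}, its expectation is $O(\eps^{-1}\log(2\kappa)\log n)$. Let $M$ be $20$ times this bound, rounded up. We build the structure of Lemma~\ref{lem:probe} for $M$ probes. If the algorithm asks for more, we stop it and return an arbitrary index.

By Markov's inequality, $M^*\le M$ with probability at least $19/20$. By Lemma~\ref{lem:probe}, none of the first $M$ probes fails with probability at least $19/20$. When both events occur, the algorithm is not stopped, and Lemma~\ref{lem:stage2} gives the approximation guarantee.

The preprocessing bound follows from Lemma~\ref{lem:probe}, since $v=O((k'+1)(k+h+1))$. A query makes at most $M$ probes. It also computes at most $M+1$ local bases, at most $M+1$ estimates $\delta_i$, and $O(M)$ frames of sets of size at most $M+1$. Adding the costs from Lemmas~\ref{lem:probe}, \ref{lem:local} and~\ref{lem:single} and Theorem~\ref{thm:ak} gives the query time.
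\end{proof}

\section{$\ell_p$-Norms and Applications}\label{sec:lp}

\subsection{Cauchy and $p$-stable sketches}

The next lemma is standard. It combines the table of \cite{kor00} with one-bit hashes of $p$-stable projections in the style of \cite{diim04,rl09}. For $\ell_p$-norms we also allow the machine to take powers, sample stable variables and reduce modulo $2\pi$. Then $\sT=O(d)$.

\begin{lemma}\label{lem:points}
Let $1\le p\le2$, $0<\eps\le1/2$ and $N\ge2$. The $\ell_p$-norm has a $(1+\eps)$-near neighbor structure with $\sS(N)=d\cdot N^{O(1/\eps^2)}$ and $\sQ(N)=O(d\eps^{-2}\log N)$.
\end{lemma}

\begin{proof}
Let $\xi\in\R^d$ have independent symmetric $p$-stable entries, with characteristic function $e^{-|t|^p}$. For $p=1$ these are Cauchy variables. Let $\phi$ be uniform in $[0,2\pi)$, and put $f(w)=\sign\cos(\langle\xi,w\rangle+\phi)$. The Fourier series of the square wave gives
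$$\E_\phi[f(w)f(w')]=\frac8{\pi^2}\sum_{j\ge1\text{ odd}}\frac{\cos(j\langle\xi,w-w'\rangle)}{j^2}.$$
Taking the expectation over $\xi$, we get $\E[f(w)f(w')]=\psi(\|w-w'\|_p)$, where
$$\psi(t)=\frac8{\pi^2}\sum_{j\ge1\text{ odd}}\frac{e^{-(jt)^p}}{j^2}.$$
Every term is decreasing in $t$. The first term alone gives
$$\psi(1)-\psi(1+\eps)\ge\frac8{\pi^2}\big(e^{-1}-e^{-1-\eps}\big)\ge\frac\eps7.$$

Sketch each vector by $m=\lceil450\eps^{-2}\ln(6N)\rceil$ independent copies of $f$. For each string in $\{\pm1\}^m$, store a database point whose sketch has the largest inner product with that string. A query $q$ computes its sketch and reads one entry. By Hoeffding's inequality, with probability at least $2/3$, every database point $w$ has empirical correlation with $q$ within $\eps/15$ of $\psi(\|w-q\|_p)$. In that event, a point within distance $1$ of $q$ beats every point at distance more than $1+\eps$.
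\end{proof}

\begin{theorem}\label{thm:lp}
Fix $k,k',h$, and let $1\le p\le2$ and $0<\eps\le1/2$. For some $N=n\eps^{-O(1)}$, any $n$ given $(k,h)$-polyhedra in $\R^d$ can be preprocessed in space and expected time
$$O(d\log d)\cdot N^{O((k'+1)(k+h+1)+1/\eps^2)}$$
so that the following holds. For each fixed $(k',h)$-polyhedron, a $(1+\eps)$-approximate nearest neighbor under $\ell_p$ is returned with probability at least $9/10$, in $\eps^{-O(1)}d\log^3(nd)$ time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:points} and Theorem~\ref{thm:main}, each with $\eps/3$, and use $(1+\eps/3)^2\le1+\eps$.
\end{proof}

Setting $h=0$ gives the result for flats stated in Section~\ref{sec:intro}.

\subsection{Applications}

\begin{corollary}[$\ell_\infty$-norm]
Fix $k,k',h$. Under $\ell_\infty$, there is an $O(\log\log d)$-approximate nearest neighbor structure for $n$ given $(k,h)$-polyhedra and $(k',h)$-polyhedral queries, with $\poly(n,d)$ size and $d\cdot\poly(\log(nd))$ query time.
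\end{corollary}

\begin{proof}
Indyk \cite{ind01} gives a near neighbor structure for $\ell_\infty$ with $\kappa=O(\log\log d)$, polynomial size and construction time, and query time $d\cdot\poly(\log N)$. Apply Theorem~\ref{thm:main} with $\eps=1/2$.
\end{proof}

\begin{corollary}[Online sparse regression]
Fix $k$, $\eps$ and $p\in[1,2]$. A matrix $A\in\R^{d\times n}$ can be preprocessed in expected $\poly(n,d)$ time so that, for each fixed $q\in\R^d$, we can find in $O(d\log^3(nd))$ time a $k$-sparse vector $x$ such that, with probability at least $9/10$,
$$\|Ax-q\|_p\le(1+\eps)\min_{k\text{-sparse }x'}\|Ax'-q\|_p.$$
The same holds if $x$ and $x'$ must be nonnegative, or must sum to $1$, or both.
\end{corollary}

\begin{proof}
Each of the at most $n^k$ supports defines a $(k,k+2)$-polyhedron of possible vectors $Ax$. Theorem~\ref{thm:lp} with $k'=0$ finds a nearly optimal support, and Lemma~\ref{lem:single} finds the coefficients. We run both with $\eps/3$.
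\end{proof}

\begin{corollary}[Closest pairs]
Fix $k$, $\eps$ and $p\in[1,2]$. Given two families of $n$ flats of dimension $k$ in $\R^d$, we can find a $(1+\eps)$-approximate closest pair under $\ell_p$, with one flat from each family, with probability at least $9/10$. The expected time is $O(d\,n^{2-1/\tau}\log^3(nd))$, where $\tau=O((k+1)^2+1/\eps^2)$.
\end{corollary}

\begin{proof}
Choose $\tau\ge1$ so that Theorem~\ref{thm:lp}, with accuracy $\eps/3$, preprocesses $m$ flats in expected time $O(m^\tau d\log d)$. Split the first family into $O(n^{1-1/\tau})$ groups of size at most $\lceil n^{1/\tau}\rceil$, and preprocess each group. Query every group with every flat of the second family. Estimate the distance of each returned pair by Lemma~\ref{lem:single} with $\eps/3$, and output the pair with the smallest estimate. It suffices that one query succeeds, namely the one whose flat and group contain a fixed closest pair.
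\end{proof}

\end{document}
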